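\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\F{{\mathbb F}}
\def\PG{{\rm PG}}
\def\Tr{{\rm Tr}}
\def\N{{\rm N}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{On partial parallelisms of $\PG(n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V(n,q)$ be the vector space underlying $\PG(n-1,q)$ and let $k$ be a
divisor of $n$, with $1<k<n$. A {\em $k$-spread} is a set of $k$-dimensional
subspaces that partitions the nonzero vectors of $V(n,q)$. A {\em partial
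$k$-parallelism} is a set of pairwise disjoint $k$-spreads; it has at most
$\gauss{n-1}{k-1}$ members. Etzion asked for its largest possible size, and the
best general lower bound was smaller than this upper bound by a factor of about
$q^{n-k}$. We answer the question asymptotically. By switching Andr\'e nets
through a fixed subspace, we obtain $(1-q^{-k})q^{(k-1)(n-k)}$ pairwise
disjoint $k$-spreads for all $n$, $k$ and $q$. This is always more than $0.288$
times the upper bound, and it is $1-O(1/q)$ times the upper bound, uniformly in
$n$ and $k$. We also show that, for fixed $n$ and $q\to\infty$, all the
$k$-dimensional subspaces can be covered by $(1+o(1))\gauss{n-1}{k-1}$ spreads.
\end{abstract}

\section{Introduction}

Let $V(n,q)$ be the $n$-dimensional vector space over the field with $q$
elements and let $\PG(n-1,q)$ be the associated projective space. Dimensions
are always vector space dimensions. A {\em $k$-spread} of $V(n,q)$ is a set of
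$k$-subspaces, its {\em components}, that partitions the nonzero vectors. One
exists precisely when $k$ divides $n$, and we assume throughout that $k\mid n$
and $1<k<n$. Two spreads are {\em disjoint} if they have no common component.
A {\em partial $k$-parallelism} is a set of pairwise disjoint $k$-spreads, and
it is a {\em $k$-parallelism} if every $k$-subspace occurs in it. Write
$P(n,k,q)$ for the largest size of a partial $k$-parallelism. Counting the
$k$-subspaces through a point gives
\begin{equation}\label{upper}
P(n,k,q)\le\gauss{n-1}{k-1},
\end{equation}
with equality if and only if a $k$-parallelism exists.

For $k=2$, equality was proved for $n=4$ by Denniston \cite{Denniston}, for
$n$ a power of $2$ by Beutelspacher \cite{B74}, for $q=2$ in \cite{ZZS,Baker},
and for $q\in\{3,4,8,16\}$ by Xu and Feng \cite{XF}. For $k\ge3$, the only case
of equality that we know of in the literature is $(n,k,q)=(6,3,2)$, due to
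Sarmiento \cite{Sarmiento}. This scarcity led Etzion \cite{Etzion} to ask for
the value of $P(n,k,q)$; see \cite{B90} for the case of lines, and
\cite[Problem 1]{ZZ}. He proved that $P(n,k,q)\ge2$ and $P(n,k,2)\ge2^k-1$.
To our knowledge the best general result is that of Zhang and Zhou \cite{ZZ},
who derived
\[
P(n,k,q)>\frac{q^k-1}{q^n-1}\gauss{n-1}{k-1}
\]
from a bound on the independence number of a Cayley graph. Thus even the order
of magnitude of $P(n,k,q)$ was open. For plane-spreads of $\PG(5,q)$, for
instance, the two bounds have orders $q^3$ and $q^6$.

There is a companion covering problem. Let $M(n,k,q)$ be the least number of
$k$-spreads whose union contains all the $k$-subspaces. It is an upper bound
for the chromatic number of the graph $J_q(n,k,1)$, in which two $k$-subspaces
are adjacent when they meet nontrivially. D'haeseleer, Pavese, Santonastaso and
Taranchuk \cite{DPST} coloured this graph, and the other powers of the
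Grassmann graph, by means of rank-metric codes. For $J_q(n,k,1)$ they use
$q^{(k-1)(n-k)}$ times the chromatic number of the corresponding graph on
$k$-subsets, which is at least $\binom{n-1}{k-1}$. They ask whether such a
factor can be removed in some range of the parameters.

\subsection{Our Contribution}

We prove in Theorem~\ref{main} that, for all $n$, $k$ and $q$,
\[
P(n,k,q)\ \ge\ (1-q^{-k})\,q^{(k-1)(n-k)}\ >\
\gauss{n-1}{k-1}\prod_{i=1}^k(1-q^{-i}).
\]
Hence \eqref{upper} is always sharp up to a factor less than $3.47$, and it is
asymptotically sharp as $q\to\infty$, uniformly in $n$ and $k$. The
construction is explicit and includes the smallest dimension $n=2k$. In
$\PG(5,q)$ it partitions the planes that are scattered with respect to a
Desarguesian spread into $q^6-q^3$ spreads (Theorem~\ref{scattered}). In
Theorem~\ref{cover} we show that, for fixed $n$ and $q\to\infty$, both
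$M(n,k,q)$ and $\chi(J_q(n,k,1))$ are asymptotic to $q^{(k-1)(n-k)}$. This
removes the factor in \cite{DPST} for these graphs. The exact value of
$P(n,k,q)$ is not determined here.

The plan of the construction is taken from the work of Pavese and Santonastaso
\cite{PS} on $\PG(3,q)$, which develops that of \cite{Denniston,B74}. They take
Desarguesian spreads through a fixed line, switch in each a regulus through
that line, and use an elementary abelian group to reduce disjointness to a
condition on a small {\em good set}. For $k\ge3$ a regulus cannot be switched,
and we use an Andr\'e net \cite{Andre} in its place. Our group comes from a
Delsarte--Gabidulin code \cite{Delsarte,Gabidulin}. The new ingredients are a
complete invariant for its orbits on the switched subspaces, and a family of
spreads on which this invariant never repeats. Spreads whose components meet a
fixed $k$-subspace in at most a point, their multiples by field elements, and a
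recursion through lifted rank-metric codes \cite{SKK} already occur in
\cite{Etzion}. The recursion given there preserves the number of spreads,
whereas ours multiplies it by $q^{k(k-1)}$.

\section{Preliminary results}

Let $F=\F_{q^k}$, where $k\ge2$, and let $\N$ and $\Tr$ be the norm and the
trace from $F$ to $\F_q$. Subspaces and linear maps are taken over $\F_q$. Fix
a set $\Lambda$ of representatives of $F^*/\F_q^*$ and put
\[
T=\ker\Tr=\{\eta-\eta^q\mid\eta\in F\}.
\]
Every hyperplane of $F$ equals $gT$ for exactly one $g\in\Lambda$. An element
has norm $1$ if and only if it equals $\eta^{q-1}$ for some $\eta\in F^*$, and
$\eta$ is then unique up to a factor in $\F_q^*$.

A linear map $f\colon F\to F$ has a unique expression
$f(x)=\sum_{i=0}^{k-1}f_ix^{q^i}$. A subscript on such a map always denotes
one of these coefficients.

\begin{lemma}\label{rank}
Let $f\colon F\to F$ be linear and let $\alpha,\beta\in F$.
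\begin{itemize}
\item[i)] If $f\ne0$ and $f_0f_1=0$, then $f$ has rank at least $2$.
\item[ii)] There is a map $h$ of rank at most $1$ with
$(h_0,h_1)=(\alpha,\beta)$ if and only if $(\alpha,\beta)=(uv,uv^q)$ for some
$u,v\in F$, if and only if $\N(\alpha)=\N(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
The maps of rank at most $1$ are $x\mapsto u\Tr(vx)$, with coefficients
$uv^{q^i}$. This gives {\em i)} and the first equivalence in {\em ii)}. The
second follows from the description of the elements of norm $1$.
\end{proof}

\subsection{The geometric setting}

Identify $V(2k,q)$ with $F\times F$ and let $L=\{0\}\times F$. A $k$-subspace
$W$ has {\em type} $j$ if $\dim(W\cap L)=j$. The subspaces of type $0$ are the
graphs $\Gamma(f)=\{(x,f(x))\mid x\in F\}$ of the linear maps $f$.

Let $A,C\colon F\to F$ be linear, with $C$ invertible. Then
\[
\cD(A,C)=\{L\}\cup\bigl\{\Gamma\bigl(x\mapsto A(x)+C(\mu x)\bigr)\mid\mu\in F\bigr\}
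\]
is a Desarguesian spread. Let $\cR(A,C)$ consist of $L$ and of the components
with $\N(\mu)=\N(\mu-1)$. For $g\in\Lambda$ set
\[
W_g=\bigl\{\bigl(g\eta-g\eta^q,\ A(g\eta-g\eta^q)+C(g\eta)\bigr)\mid\eta\in F\bigr\}.
\]
This is a $k$-subspace of type $1$. It meets $L$ in $\{0\}\times C(g)\F_q$, and
its projection on the first coordinate is $gT$. Define
\[
\cS(A,C)=\bigl(\cD(A,C)\setminus\cR(A,C)\bigr)\cup\{W_g\mid g\in\Lambda\}.
\]
The next lemma is Andr\'e's net replacement \cite{Andre} in these coordinates.

\begin{lemma}\label{switch}
$\cS(A,C)$ is a $k$-spread of $F\times F$.
\end{lemma}
\begin{proof}
The linear bijection $(x,z)\mapsto(x,A(x)+C(z))$ reduces the statement to the
case $A=0$, $C={\rm id}$. Use the coordinates $(u,v)=(z,z-x)$. The components
of $\cD(0,{\rm id})$ become $\{(u,u)\}$ and $\{(\mu x,(\mu-1)x)\}$. Hence the
nonzero vectors covered by $\cR(0,{\rm id})$ are those with
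$\N(u)=\N(v)\ne0$. Moreover $W_g$ becomes $\{(g\eta,g\eta^q)\}$, so its nonzero
vectors satisfy the same condition. Conversely, if $\N(u)=\N(v)\ne0$, then
$v/u=\eta^{q-1}$ determines $\eta$ up to $\F_q^*$. Thus $(u,v)\in W_g$ for
exactly one $g\in\Lambda$.
\end{proof}

Let $W$ be any subspace of type $1$. Its projection on the first coordinate is
$gT$ for a unique $g\in\Lambda$. This projection and the map
$\eta\mapsto g\eta-g\eta^q$ are both surjections onto $gT$ with a
one-dimensional kernel. Hence there is a linear map $f\colon F\to F$ such that
\begin{equation}\label{param}
W=\{(g\eta-g\eta^q,\ f(\eta))\mid\eta\in F\}.
\end{equation}
Here $p=f(1)$ is nonzero and $W\cap L=\{0\}\times p\F_q$. Conversely, every $f$
with $f(1)\ne0$ defines a subspace of type $1$ in this way. Put
\begin{equation}\label{tau}
\tau(W)=p-p\,\Tr(f_1/p)\in p\F_q.
\end{equation}

\begin{lemma}
$\tau(W)$ does not depend on the choice of $f$ in \eqref{param}.
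\end{lemma}
\begin{proof}
If $f'$ is another choice, then $f'-f$ takes its values in $p\F_q$. So
$f'(\eta)=f(\eta)+p\Tr(u\eta)$ for some $u\in F$. Hence
$p'=f'(1)=p+p\Tr(u)$ and $f'_1=f_1+pu^q$. Since $p'/p\in\F_q^*$,
\[
p'-p'\,\Tr(f'_1/p')=p'-p\,\Tr(f'_1/p)=p+p\Tr(u)-p\,\Tr(f_1/p)-p\Tr(u^q),
\]
and the two terms involving $u$ cancel.
\end{proof}

Define the {\em signature} of $\Gamma(f)$ to be the pair $(f_0,f_1)$, and the
{\em signature} of a subspace $W$ of type $1$ to be the triple
$(g,p\F_q,\tau(W))$. Let $E$ be the group of the maps
\[
e_G\colon(x,y)\mapsto(x,y+G(x)),\qquad G\text{ linear},\quad G_0=G_1=0.
\]
It is elementary abelian of order $q^{k(k-2)}$ and fixes $L$ pointwise.

\begin{prop}\label{orbits}
The group $E$ acts semiregularly on the subspaces of type $0$ or $1$. Two such
subspaces lie in the same orbit if and only if they have the same signature.
\end{prop}
\begin{proof}
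For type $0$ this is clear, since $e_G$ maps $\Gamma(f)$ to $\Gamma(f+G)$. Let
$W$ be as in \eqref{param}. Its image under $e_G$ is described by the same $g$
and by the map $f+h$, where
\[
h(\eta)=G(g\eta-g\eta^q)=\sum_{i=2}^{k-1}G_i\,g^{q^i}\bigl(\eta^{q^i}-\eta^{q^{i+1}}\bigr).
\]
None of $2,\dots,k$ is congruent to $1$ modulo $k$, so $h_1=0$. Also $h(1)=0$.
Therefore $e_G$ preserves the signature.

If $e_G$ fixes $W$, then $h$ takes its values in $p\F_q$, and so $h=0$ by
Lemma~\ref{rank}~{\em i)}. Thus $G$ vanishes on the hyperplane $gT$, and the
same lemma gives $G=0$. Hence the action is semiregular.

Finally, fix $g$ and $p\F_q$. The subspaces of type $1$ with these data
correspond to the linear maps $gT\to F/p\F_q$. There are $q^{(k-1)^2}=q|E|$ of
them, so they form $q$ orbits. For $s\in F$, the map
$f(\eta)=p\eta+ps(\eta-\eta^q)$ gives $\tau=p(1+\Tr(s))$. So $\tau$ takes all
$q$ values in $p\F_q$, and it separates these orbits.
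\end{proof}

\begin{lemma}\label{signatures}
The components of type $0$ of $\cS(A,C)$ have the signatures
\[
(A_0+C_0\mu,\ A_1+C_1\mu^q),\qquad \mu\in F,\quad\N(\mu)\ne\N(\mu-1).
\]
The values $\mu=0$ and $\mu=1$ always occur. The component $W_g$ has the
signature $(g,C(g)\F_q,\tau)$, where
\[
\tau=C(g)-C(g)\,\Tr\left(\frac{(A_1+C_1)g^q-A_0g}{C(g)}\right).
\]
\end{lemma}
\begin{proof}
The first two statements are immediate. For $W_g$ we may take
$f(\eta)=(A+C)(g\eta)-A(g\eta^q)$ in \eqref{param}. Then $f(1)=C(g)$ and
$f_1=(A_1+C_1)g^q-A_0g$.
\end{proof}

\section{Partial parallelisms of $\PG(2k-1,q)$}

\begin{defin}
A set $\cP$ of pairs $(A,C)$, with $C$ invertible, is a {\em good set} if the
$|\cP|(q^k+1)$ components of the spreads $\cS(A,C)$, $(A,C)\in\cP$, have
pairwise distinct signatures.
\end{defin}

\begin{prop}\label{good}
If $\cP$ is a good set, then
\[
\Pi_\cP=\{\cS(A,C)^e\mid(A,C)\in\cP,\ e\in E\}
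\]
is a partial $k$-parallelism of size $|\cP|\,q^{k(k-2)}$.
\end{prop}
\begin{proof}
Suppose that $W^e=(W')^{e'}$, with $W\in\cS(A,C)$ and $W'\in\cS(A',C')$. By
Proposition~\ref{orbits}, $W$ and $W'$ have the same signature. Hence
$(A,C)=(A',C')$ and $W=W'$. Semiregularity now gives $e=e'$.
\end{proof}

From now on assume that $(k,q)\ne(2,2)$; the excluded case is dealt with in
the proof of Theorem~\ref{main}. Fix the linear map
\begin{equation}\label{K}
K(x)=\begin{cases}
x-\gamma x^q,\quad \N(\gamma)\notin\{0,1\}, & \mbox{ if } k=2,\\
\Tr(x)+\delta^{-1}x^{q^2},\quad \delta\in T\setminus\{0\}, & \mbox{ if } k\ge3.
\end{cases}
\end{equation}
Then $K_0K_1\ne0$, and $K_0=K_1=1$ if $k\ge3$. Moreover $K$ is invertible. For
$k=2$, a nonzero root would force $\N(\gamma)=1$. For $k\ge3$, a root satisfies
$x^{q^2}=-\delta\Tr(x)$; taking traces gives $\Tr(x)=0$, and then $x=0$.

For $d\in F^*$ put
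\[
A^{(d)}(x)=-K_1(dx)^q,\qquad C^{(d)}(x)=K(dx),\qquad \cS_d=\cS(A^{(d)},C^{(d)}).
\]

\begin{theorem}\label{base}
The set $\cP=\{(A^{(d)},C^{(d)})\mid d\in F^*\}$ is a good set. Hence $\Pi_\cP$
consists of $(q^k-1)q^{k(k-2)}$ pairwise disjoint $k$-spreads of $V(2k,q)$.
Their components are precisely
\begin{itemize}
\item[i)] the graphs $\Gamma(f)$ with $\N(f_0/K_0)\ne\N(f_1/K_1)$,
\item[ii)] the subspaces $W$ of type $1$ with $\tau(W)\ne0$.
\end{itemize}
\end{theorem}
\begin{proof}
For $(A,C)=(A^{(d)},C^{(d)})$ we have
\begin{equation}\label{coefficients}
A_0=0,\qquad C_0=K_0d,\qquad C_1=-A_1=K_1d^q.
\end{equation}
By Lemma~\ref{signatures}, the components of type $0$ of $\cS_d$ have the
signatures
\[
(K_0\alpha,\ K_1\beta^q),\qquad\alpha=d\mu,\quad\beta=d(\mu-1).
\]
The map $(d,\mu)\mapsto(\alpha,\beta)$ is a bijection from $F^*\times F$ onto
the pairs with $\alpha\ne\beta$. The condition $\N(\mu)\ne\N(\mu-1)$ becomes
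$\N(\alpha)\ne\N(\beta)$. Hence the signatures that occur are those described
in {\em i)}, and each occurs once.

By \eqref{coefficients}, the trace in Lemma~\ref{signatures} vanishes. So the
component $W_g$ of $\cS_d$ has the signature
\[
\bigl(g,\ K(dg)\F_q,\ K(dg)\bigr).
\]
For fixed $g$, the map $d\mapsto K(dg)$ permutes $F^*$. Hence the signatures
that occur are those described in {\em ii)}, and each occurs once. Thus $\cP$
is a good set, and Propositions~\ref{orbits} and~\ref{good} give the remaining
claims.
\end{proof}

We shall also need spreads that contain the subspaces with $\tau=0$. Fix
$a\in F$ with $\Tr(a)=-1$ and set
\[
\cZ_d=\cS(x\mapsto adx,\ x\mapsto dx),\qquad d\in F^*.
\]
By Lemma~\ref{signatures}, the component $W_g$ of $\cZ_d$ has
$\tau=dg(1+\Tr(a))=0$. Its signature is therefore
\begin{equation}\label{zero}
(g,\ dg\F_q,\ 0).
\end{equation}

\subsection{A characterization}

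For $k=3$ the components of $\Pi_\cP$ have a description free of coordinates.
A plane of $\PG(5,q)$ is {\em scattered} with respect to a plane-spread if it
meets each component in at most a point.

\begin{theorem}\label{scattered}
For every $q$, the planes of $\PG(5,q)$ that are scattered with respect to a
Desarguesian plane-spread can be partitioned into $q^6-q^3$ spreads.
\end{theorem}
\begin{proof}
Let $k=3$. Desarguesian spreads are projectively equivalent, so we may work
with
\[
\cD=\{L\}\cup\{\Gamma(G)\mid G(x)=\mu x^{q^2},\ \mu\in F\}.
\]
These maps $G$ are exactly the ones that define $E$. We show that the scattered
planes are the components listed in Theorem~\ref{base}.

A plane of type at least $2$ is not scattered. A plane $\Gamma(f)$ fails to be
scattered if and only if $f-G$ has rank at most $1$ for some $G$ as above. By
Lemma~\ref{rank}~{\em ii)}, this means $\N(f_0)=\N(f_1)$. Since $K_0=K_1=1$,
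this agrees with Theorem~\ref{base}~{\em i)}.

Let $W$ have type $1$ and signature $(g,p\F_q,\tau)$. It meets $\Gamma(G)$ in a
line if and only if it contains $\{(x,G(x))\mid x\in gT\}$, that is, if and
only if $W$ is the image of $gT\times p\F_q$ under $e_G$. The subspace
$gT\times p\F_q$ is given by \eqref{param} with $f(\eta)=p\Tr(u\eta)$, where
$\Tr(u)=1$. Its invariant is $p-p\Tr(u^q)=0$. By Proposition~\ref{orbits}, $W$
is scattered if and only if $\tau\ne0$.
\end{proof}

\section{Partial parallelisms of $\PG(n-1,q)$}

For $b\in F$ let $\cD_b=\cD(x\mapsto bx^q,{\rm id})$. We define three families
of spreads of $F\times F$, each indexed by the $q^{k(k-1)}$ pairs
$(b,e)\in F\times E$:
\[
\cX^0_{b,e}=\cD_b^e,\qquad
\cX^1_{b,e}=\begin{cases}\cS_b^e&\mbox{if }b\ne0,\\ \cD(0,K)^e&\mbox{if }b=0,\end{cases}\qquad
\cX^2_{b,e}=\begin{cases}\cD_b^e&\mbox{if }b\ne0,\\ \cZ_1^e&\mbox{if }b=0.\end{cases}
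\]

\begin{lemma}\label{families}
These spreads have the following properties.
\begin{itemize}
\item[i)] For every $(b,e)$, the subspace $L$ belongs to $\cX^0_{b,e}$ and to
exactly one of $\cX^1_{b,e}$, $\cX^2_{b,e}$. All other components have type $0$
or $1$.
\item[ii)] For fixed $i$, a subspace of type $0$ belongs to $\cX^i_{b,e}$ for
at most one pair $(b,e)$, and for exactly one if $i=0$.
\item[iii)] A subspace of type $1$ belongs to $\cX^i_{b,e}$ for at most one
triple $(i,b,e)$, and then $i\ne0$.
\item[iv)] If $e=e_G$, then $\cX^2_{b,e}$ contains the graphs of
$ax+bx^q+G(x)$ and of $(a+1)x+bx^q+G(x)$, and $\cX^1_{b,e}$ contains the graph
of $-K_1(bx)^q+G(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part {\em i)} holds by construction. For {\em ii)} and {\em iii)} it is enough,
by Proposition~\ref{orbits}, to compare signatures when $e$ is the identity.

The components of type $0$ of the spreads $\cD_b$ have the signatures
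$(\mu,b)$, each once. Those of $\cZ_1$ belong to $\cD_0$. This proves {\em ii)}
for $i=0,2$. The components of type $0$ of $\cD(0,K)$ have the distinct
signatures $(K_0\mu,K_1\mu^q)$, none of which occurs in
Theorem~\ref{base}~{\em i)}. This proves {\em ii)} for $i=1$.

Components of type $1$ occur only in the spreads $\cS_b$ and in $\cZ_1$. In the
former their signatures are distinct and have $\tau\ne0$. In the latter they
are distinct and have $\tau=0$, by \eqref{zero}. This proves {\em iii)}.

The subspaces in {\em iv)} are components of $\cD_b^e$, or images under $e$ of
the components with $\mu=0$ or $\mu=1$ of $\cZ_1$, $\cS_b$ and $\cD(0,K)$.
\end{proof}

Let $V_m=F^m$, a copy of $V(mk,q)$, and denote its first coordinate by $x$. A
$k$-subspace of $V_m$ is a {\em graph} if $x$ maps it bijectively onto $F$.
Write $V_{m+1}=V_m\times F$, let $\pi\colon V_{m+1}\to V_m$ be the projection,
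and again let $L=\ker\pi$. Types in $V_{m+1}$ refer to this $L$.

For a $k$-subspace $U$ of $V_m$ put $\widehat U=U\times F$. We identify
$\widehat U$ with $F\times F$ by means of a linear bijection $U\to F$. This
bijection is $x$ if $U$ is a graph, and is fixed arbitrarily otherwise. Thus,
for every graph $U$, the identification is the restriction of one and the same
map
\[
\rho\colon V_{m+1}\to F\times F,\qquad(x,\dots,y)\mapsto(x,y).
\]

\begin{lemma}\label{lift}
Let $\cS$ be a $k$-spread of $V_m$. For every $U\in\cS$ choose a $k$-spread of
$\widehat U$, in such a way that at most one of the chosen spreads does not
contain $L$. Take all their components other than $L$, and add $L$ if all the
chosen spreads contain it. The result is a $k$-spread of $V_{m+1}$.
\end{lemma}
\begin{proof}
The sets $\widehat U\setminus L$, $U\in\cS$, partition $V_{m+1}\setminus L$,
and each of their vectors is covered once. The nonzero vectors of $L$ are
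covered once, either by the exceptional spread or by $L$ itself.
\end{proof}

Call a partial $k$-parallelism $\Pi$ of $V_m$ {\em marked} if each $\cS\in\Pi$
has two distinct components $U_1(\cS)$, $U_2(\cS)$, both graphs, such that
\begin{equation}\label{marks}
\dim\bigl(U_i(\cS)\cap U_i(\cS')\bigr)\le k-2
\qquad\mbox{for }\cS\ne\cS'\mbox{ and }i=1,2.
\end{equation}

\begin{prop}\label{step}
If $V_m$ has a marked partial $k$-parallelism $\Pi$, then $V_{m+1}$ has one of
size $q^{k(k-1)}|\Pi|$.
\end{prop}
\begin{proof}
Let $\cS\in\Pi$ and $(b,e)\in F\times E$. In $\widehat U$ choose $\cX^1_{b,e}$
if $U=U_1(\cS)$, choose $\cX^2_{b,e}$ if $U=U_2(\cS)$, and choose $\cX^0_{b,e}$
for all other $U\in\cS$. By Lemma~\ref{families}~{\em i)} and Lemma~\ref{lift},
we obtain a spread $\cS[b,e]$ of $V_{m+1}$, all of whose components have type
$0$ or $1$.

Suppose that $W\in\cS[b,e]\cap\cS'[b',e']$. If $W$ has type $0$, then $\pi(W)$
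is a component of both $\cS$ and $\cS'$. Hence $\cS=\cS'$, and
$(b,e)=(b',e')$ by Lemma~\ref{families}~{\em ii)}.

If $W$ has type $1$, then there are $i,i'\in\{1,2\}$ such that
\[
\pi(W)\subseteq U_i(\cS)\cap U_{i'}(\cS'),\qquad
\rho(W)\in\cX^i_{b,e}\cap\cX^{i'}_{b',e'}.
\]
Here we use that the marked components are graphs. As $\rho(W)$ has type $1$,
Lemma~\ref{families}~{\em iii)} gives $(i,b,e)=(i',b',e')$. Since
$\dim\pi(W)=k-1$, condition \eqref{marks} gives $\cS=\cS'$. The
$q^{k(k-1)}|\Pi|$ spreads are therefore pairwise disjoint.

It remains to mark them. For $e=e_G$ and $i=1,2$, put $a_1=a$, $a_2=a+1$ and
\[
U_i(\cS[b,e])=\{(v,\ a_ix+bx^q+G(x))\mid v\in U_2(\cS)\},
\]
where $x$ is the first coordinate of $v$. These are two distinct graphs, and
they belong to $\cS[b,e]$ by Lemma~\ref{families}~{\em iv)}. Consider the
$i$-th marks of two different spreads $\cS[b,e_G]$ and $\cS'[b',e_{G'}]$. If
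$\cS\ne\cS'$, then $\pi$ embeds their intersection in
$U_2(\cS)\cap U_2(\cS')$, which has dimension at most $k-2$. If $\cS=\cS'$,
their intersection is isomorphic to the kernel of the nonzero map
$(b-b')x^q+(G-G')(x)$. The coefficient of $x$ in this map is zero, so the
kernel has dimension at most $k-2$ by Lemma~\ref{rank}~{\em i)}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $q$ be any prime power and let $k\mid n$, with $1<k<n$. Then
\[
P(n,k,q)\ \ge\ (1-q^{-k})\,q^{(k-1)(n-k)}\ >\
\gauss{n-1}{k-1}\prod_{i=1}^k(1-q^{-i}).
\]
In particular
\[
\max\left\{0.288,\ 1-\frac1{q-1}\right\}\ <\
P(n,k,q)\Big/\gauss{n-1}{k-1}\ \le\ 1.
\]
\end{theorem}
\begin{proof}
If $(k,q)=(2,2)$, then $V(n,2)$ has a $2$-parallelism for every even $n$
\cite{ZZS,Baker}. Its size is $2^{n-1}-1$, so the first inequality holds.

Otherwise, consider the partial parallelism $\Pi_\cP$ of $V_2$ given by
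Theorem~\ref{base}. In $\cS_d^e$, let $U_1$ and $U_2$ be the images under $e$
of the components of $\cS_d$ with $\mu=0$ and $\mu=1$, respectively. By
\eqref{coefficients}, every $U_1$ is a graph $\Gamma(f)$ with $f_0=0$, and
every $U_2$ is a graph $\Gamma(f)$ with $f_1=0$. Different spreads have
different marks, because they are disjoint. Hence Lemma~\ref{rank}~{\em i)}
gives \eqref{marks}. So $V_2$ has a marked partial parallelism of size
$(1-q^{-k})q^{k(k-1)}$. Applying Proposition~\ref{step} $n/k-2$ times proves
the first inequality.

The second inequality follows from
\[
\gauss{n-1}{k-1}=\prod_{i=1}^{k-1}\frac{q^{n-k+i}-1}{q^i-1}
<q^{(k-1)(n-k)}\prod_{i=1}^{k-1}(1-q^{-i})^{-1}.
\]
Finally, $\prod_{i=1}^k(1-q^{-i})$ exceeds both
$\prod_{i\ge1}(1-2^{-i})=0.2887\ldots$ and $1-\sum_{i\ge1}q^{-i}$.
\end{proof}

\section{The covering problem}

In this section $k$ and the ambient dimension are fixed and $q\to\infty$.
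Implied constants may depend on the dimensions. A nearly complete packing does
not by itself give a nearly optimal covering, because the missing subspaces
might fit only into small partial spreads. We use their explicit description
in Theorem~\ref{base}.

\subsection{Covering an orbit}

The first lemma is the usual random covering argument.

\begin{lemma}\label{random}
Let $\Omega$ be an orbit of a linear group on $k$-subspaces. If some $k$-spread
has at least $s\ge1$ components in $\Omega$, then $\Omega$ is covered by at
most $1+(|\Omega|/s)\ln|\Omega|$ spreads.
\end{lemma}
\begin{proof}
Take the images of the spread under $t$ independent uniformly random elements
of the group. The expected number of uncovered members of $\Omega$ is at most
$|\Omega|\exp(-ts/|\Omega|)$. This is less than $1$ for
$t>(|\Omega|/s)\ln|\Omega|$.
\end{proof}

The second lemma uses the linear sets of Jena and Van de Voorde
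\cite[Theorem 2.7]{JV}. We include the short argument.

\begin{lemma}\label{weights}
Let $2\le j\le k/2$. Some $k$-spread of $F\times F$ has at least
$(1-o(1))q^{k-2j+1}$ components of type $j$.
\end{lemma}
\begin{proof}
Write $F=\F_q(\omega)$, $r=\lfloor k/2\rfloor$, $s=k-r$, and consider the
$k$-subspace
\[
L'=\{(u(\omega),v(\omega))\mid u,v\in\F_q[X],\ \deg u<r,\ \deg v<s\}.
\]
Let $u$ be monic of degree $r-j$, and let $v$ have degree $s-j$ and be coprime
to $u$. A vector $(u'(\omega),v'(\omega))$ of $L'$ is an $F$-multiple of
$(u(\omega),v(\omega))$ if and only if $uv'-u'v$ vanishes at $\omega$. This
polynomial has degree less than $k$, so it must then be zero. This happens
exactly when $(u',v')=(hu,hv)$ with $\deg h<j$. Hence the $F$-span of
$(u(\omega),v(\omega))$ meets $L'$ in dimension $j$, and distinct pairs $(u,v)$
have distinct spans.

Since $\deg u\le s-j$, each irreducible factor of $u$ divides at most a
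fraction $1/q$ of the polynomials of degree $s-j$. So there are at least
$(1-k/q)(q-1)q^{k-2j}$ such pairs. Now apply a linear bijection sending $L'$ to
$L$ to the spread formed by the one-dimensional $F$-subspaces.
\end{proof}

The number of $r$-subspaces of an $s$-space that meet a fixed $t$-subspace in
dimension $i$ is
\begin{equation}\label{count}
q^{(r-i)(t-i)}\gauss{t}{i}\gauss{s-t}{r-i}
=O\bigl(q^{\,r(s-r)-i(s-t-r+i)}\bigr).
\end{equation}

\subsection{The number of spreads in a covering}

\begin{theorem}\label{cover}
Fix $n$ and $k$, with $k\mid n$ and $1<k<n$. As $q\to\infty$,
\[
q^{(k-1)(n-k)}\le\chi(J_q(n,k,1))\le M(n,k,q)\le
\left(1+O\Bigl(\frac{\log q}{q}\Bigr)\right)q^{(k-1)(n-k)}.
\]
\end{theorem}
\begin{proof}
The $k$-subspaces through a point form a clique of $J_q(n,k,1)$, and every
spread is an independent set. This gives the first two inequalities.

Let $\cC_m$ be the set of graphs in $V_m$ of the form
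\[
\{(x,f^{(2)}(x),\dots,f^{(m)}(x))\mid x\in F\},\qquad
f^{(2)}_0=\dots=f^{(m)}_0=0.
\]
Then $|\cC_m|=q^{k(k-1)(m-1)}$. We prove by induction on $m\ge1$ that the
$k$-subspaces of $V_m$ are covered by a list $\cM_m$ of
$(1+O(\log q/q))|\cC_m|$ spreads, in which distinct entries $\cS^U$ with
$U\in\cS^U$ are assigned to the members $U$ of $\cC_m$. For $m=1$ take the
single spread $\{V_1\}$.

Assume that $\cM_m$ is given and put $\nu=|\cC_{m+1}|=q^{k(k-1)m}$. For each
entry $\cS$ of $\cM_m$ and each $(b,e)\in F\times E$, apply Lemma~\ref{lift}.
If $\cS$ is the entry $\cS^U$, use $\cX^1_{b,e}$ in $\widehat U$. Over every
other component, and over all components of unassigned entries, use
$\cX^0_{b,e}$. This gives $(1+O(\log q/q))\nu$ spreads of $V_{m+1}$.

By Lemma~\ref{families}~{\em iv)}, the spread arising from $(\cS^U,b,e_G)$
contains the graph over $U$ of $-K_1(bx)^q+G(x)$. These graphs run once through
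$\cC_{m+1}$, which provides the new assignment. It remains to cover the missing
subspaces $W$ by $O(\nu\log q/q)$ further spreads. If $W$ has type $0$ and
$\pi(W)\notin\cC_m$, then $W$ is already covered, by
Lemma~\ref{families}~{\em ii)}. Three cases remain. Note that any spread of any
$\widehat U$ extends to a spread of $V_{m+1}$, by Lemma~\ref{lift}.

\medskip\noindent
{\bf Case 1: $W$ has type $0$ or $1$, and $\pi(W)\subseteq U\in\cC_m$.}
Regard $W$ as a subspace of $\widehat U=F\times F$. By Theorem~\ref{base}, it
is already covered unless $\tau(W)=0$, or $W=\Gamma(f)$ with
$\N(f_0/K_0)=\N(f_1/K_1)$. In the first case its signature occurs in $\cZ_w$
for some $w\in\Lambda$, by \eqref{zero}. In the second case
Lemma~\ref{rank}~{\em ii)} gives $(f_0,f_1)=(wK_0\mu,wK_1\mu^q)$ for some
$w\in\Lambda$ and $\mu\in F$, so its signature occurs in $\cD(0,wK)$. By
Proposition~\ref{orbits}, the images under $E$ of these $2|\Lambda|$ spreads
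cover all such $W$. Summing over $U$, we need
$2|\Lambda||E||\cC_m|=O(\nu/q)$ spreads.

\medskip\noindent
{\bf Case 2: $W$ has type $1$, and $\pi(W)$ lies in no member of $\cC_m$.}
Let $Y$ be the subspace $x=0$ of $V_m$ and put $i=\dim(\pi(W)\cap Y)$. Suppose
that $i=0$. Then $\pi(W)$ is the graph of $m-1$ linear maps defined on a
hyperplane $\Tr(vx)=0$ of $F$. Extend each of them to $F$, and add a suitable
map $u\Tr(vx)$ so that its coefficient of $x$ vanishes. This places $\pi(W)$ in
a member of $\cC_m$, a contradiction. Hence $m\ge2$ and $1\le i\le k-1$.

For given $i$, the subspaces of type $1$ with $\dim(\pi(W)\cap Y)=i$ form an
orbit $\Omega$ of the stabilizer of the flag $L\subset\pi^{-1}(Y)$. Such a
subspace is determined by $\pi(W)$, by the point $W\cap L$, and by a linear map
$\pi(W)\to L/(W\cap L)$. By \eqref{count},
\[
|\Omega|=O\bigl(q^{(k-1)(mk-k+1)-i(i+1)}\cdot q^{k-1}\cdot q^{(k-1)^2}\bigr)
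=O(\nu\,q^{k-3}).
\]
Choose a $k$-subspace $U$ of $V_m$ with $\dim(U\cap Y)=i+1$. A spread
$\cS(A,C)$ of $\widehat U$ has one component of type $1$ over each hyperplane
of $U$. At least $q^{k-1}$ of these hyperplanes do not contain $U\cap Y$, and
the corresponding components lie in $\Omega$. By Lemma~\ref{random}, $\Omega$
is covered by $O(\nu\log q/q^2)$ spreads.

\medskip\noindent
{\bf Case 3: $W$ has type $j\ge2$.}
The subspaces of type $j$ form an orbit $\Omega$ of the stabilizer of $L$. By
\eqref{count},
\[
|\Omega|=O\bigl(\nu\,q^{\,mk-j(mk-k+j)}\bigr).
\]
If $m\ge2$, the exponent of $q$ is at most $-4$. If $m=1$, it equals $k-j^2$,
which is negative for $j>k/2$. In these cases we use one spread for each member
of $\Omega$, and hence $O(\nu/q)$ spreads. If $m=1$ and $2\le j\le k/2$, then
Lemmas~\ref{random} and~\ref{weights} cover $\Omega$ by
$O(\nu\,q^{-(j-1)^2}\log q)$ spreads.

\medskip
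Each case requires $O(\nu\log q/q)$ spreads, and the induction is complete.
\end{proof}

\subsection{Further comments}

For fixed $q$, Theorem~\ref{main} determines $P(n,k,q)$ only up to an absolute
constant. Our packings use only subspaces that meet $L$ in at most a point, and
a full parallelism must use the others too. In $\PG(5,q)$,
Theorem~\ref{scattered} and the Desarguesian spread $\cD$ together give
\[
P(6,3,q)\ge q^6-q^3+1.
\]
The planes left over are exactly those that meet some component of $\cD$ in a
line. A partition of these planes into spreads would complete a
plane-parallelism of $\PG(5,q)$. We do not know whether such a partition
exists.

\end{document}
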